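# Guarded Recursion at Every Depth: Characterizations and Separations of Boolean and Arithmetic Circuit Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Durand, Haak and Vollmer characterized $\mathrm{NC}^1$, $\mathrm{SAC}^1$, $\mathrm{AC}^1$ and their arithmetic counterparts by first-order logic with a recursion operator that halves its argument. We replace the divisor 2 by an arbitrary definable rate $\beta(n)>1$ and characterize the Boolean and arithmetic classes of every definable polynomially bounded depth. We then prove unconditionally that the bounded, semi-unbounded and unbounded logics differ whenever $\beta(n)\to\infty$ and $\beta(n)=n^{o(1)}$. If the recursion depth tends to infinity, the semi-unbounded logic is closed under complement exactly when $\beta$ is bounded. Both results rest on a new lower bound: constant-depth circuits of size $2^{N^{o(1)}}$ for small-distance non-connectivity need superpolynomially many $\lor$-gates.

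## 1 Introduction

Small-depth circuits come in three basic kinds, according to whether neither, one or both of the connectives may have unbounded fan-in. At logarithmic depth they define $\mathrm{NC}^1$, $\mathrm{SAC}^1$ and $\mathrm{AC}^1$. Reading $\lor$ as addition and $\land$ as multiplication gives $\#\mathrm{NC}^1$, $\#\mathrm{SAC}^1$ and $\#\mathrm{AC}^1$. Whether the three Boolean classes differ is a long-standing open problem.

Descriptive complexity approaches such classes through logic, starting from $\mathrm{AC}^0=\mathrm{FO}$ [3, 12]. Haak and Vollmer [10] showed that $\#\mathrm{AC}^0$ consists of the functions counting winning strategies for first-order formulae. Inspired by Compton and Laflamme [8], Durand, Haak and Vollmer [9] introduced *guarded predicative recursion* (GPR), in which every recursive call at least halves an argument. Their main theorems state that three variants of this operator capture the three Boolean classes above, and that counting winning strategies captures the three arithmetic ones.

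Some other depths have also been treated. Barlag, Chudigiewitsch and Gaube [2] adapted GPR to the hierarchies $\mathrm{NC}^i$ and $\mathrm{AC}^i$, over integral domains as well as in the Boolean case. Immerman's iterated quantifier blocks describe unbounded fan-in at arbitrary depth [12]. On the side of lower bounds, Johannsen [13] separated $\mathrm{NC}^i$, $\mathrm{SAC}^i$ and $\mathrm{AC}^i$ for monotone circuits.

We improve the theorems of [9] in two ways. First, we let a recursive call divide its argument by any definable rate $\beta(n)>1$. The resulting logics capture depth $d(n)=\lceil\log n/\log\beta(n)\rceil$, for each kind of fan-in, both for decision and for counting. The case $\beta=2$ is [9], and $\beta=n$ gives the constant-depth theorems. Rates tending to 1 give all the classes $\mathrm{NC}^i$, $\mathrm{SAC}^i$, $\mathrm{AC}^i$ and their arithmetic versions.

Second, we separate the logics at every rate $\beta(n)=n^{o(1)}$ that tends to infinity, however slowly. In circuit terms, for every unbounded definable $d(n)=o(\log n)$,
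$$\mathrm{NC}[d]\subsetneq\mathrm{SAC}[d]\subsetneq\mathrm{AC}[d]\qquad\text{and}\qquad\#\mathrm{NC}[d]\subsetneq\#\mathrm{SAC}[d]\subsetneq\#\mathrm{AC}[d].$$
These circuits may have negated inputs, and they may use constantly many layers of arbitrary fan-in, so all six classes contain their first-order counterpart. The separations follow from the stronger fact that $\mathrm{SAC}[d]$ is not closed under complement. Borodin, Cook, Dymond, Ruzzo and Tompa [6] proved closure at depth $\Omega(\log n)$ by inductive counting, and our result shows that this depth is necessary.

The separating problem is small-distance connectivity. Its constant-depth complexity was studied by Ajtai [1], Beame, Impagliazzo and Pitassi [4], Rossman [17], and Chen, Oliveira, Servedio and Tan [7]. The last of these prove the size bound $N^{\Omega(k^{1/\Delta}/\Delta)}$ for depth $\Delta$ and distance $k\le N^{1/5}$. Such bounds count all gates, and switching lemmas for more general gates, such as Kumar's [14], treat a function and its negation alike. We need a one-sided bound, because the circuits we must rule out can compute connectivity itself. Our bound has a weaker exponent than [7], but it counts only the $\lor$-gates.

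The hard formula and the use of random projections come from [7]. Studying sensitivity on a planted substructure is an idea of Rossman [16]. The new step is to control the *first true child* of every $\lor$-gate along a chain of planted inputs.

Section 2 fixes notation and Section 3 introduces the operator. Sections 4 and 5 characterize the decision and counting classes. Section 6 contains the lower bound and the separations, and Section 7 lists open problems. Three arguments that use standard techniques are given in the appendix.

## 2 Preliminaries

A binary word $x$ of length $n$ is a structure $\mathcal A_x$ with universe $\{0,\dots,n-1\}$, built-in relations $\le$ and BIT, and a unary relation $S$ marking the ones. We assume $n\ge2$ throughout. A first-order formula is *numerical* if it does not mention $S$. Tuples denote numbers in base $n$, most significant digit first. Addition, multiplication, powers of two and the parity of the binary digits of such numbers are numerically definable [12]. Logarithms are binary.

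Formulae are in negation normal form. In the model checking game, the verifier moves at $\lor$ and $\exists$, the falsifier moves at $\land$ and $\forall$, and the verifier wins at a true literal. Let $W(\psi)$ be the number of winning strategies of the verifier on $\psi$, for a given structure and assignment. It is the truth value at a literal, a sum at $\lor$ and $\exists$, and a product at $\land$ and $\forall$.

Every first-order formula $\alpha$ has an equivalent $\langle\alpha\rangle$ with $W(\langle\alpha\rangle)\in\{0,1\}$. The standard translation fixes literals, commutes with $\land$ and $\forall$, and selects least witnesses:
$$\langle\alpha\lor\alpha'\rangle=\langle\alpha\rangle\lor(\langle\neg\alpha\rangle\land\langle\alpha'\rangle),$$
$$\langle\exists y\,\alpha(y)\rangle=\exists y\,\big(\langle\alpha(y)\rangle\land\forall y'\,(y\le y'\lor(y'<y\land\langle\neg\alpha(y')\rangle))\big).$$

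A circuit consists of $\land$-gates, $\lor$-gates, and inputs labelled with literals or constants. An empty conjunction is 1 and an empty disjunction is 0. The number of *proof trees* of a gate is obtained by evaluating $\lor$ as $+$ and $\land$ as $\times$. As in [9], a family is *uniform* if its gates and inputs are tuples of fixed length, and numerical formulae define their labels, the edge relation $E$ and the output.

We distinguish four *types* $\mu$ by what they *permit*:

| type $\mu$ | bound | semi | dual | full |
|---|---|---|---|---|
| permitted | nothing | $\lor,\ \exists$ | $\land,\ \forall$ | everything |
| class $\mathcal C_\mu[d]$ | $\mathrm{NC}[d]$ | $\mathrm{SAC}[d]$ | $\mathrm{coSAC}[d]$ | $\mathrm{AC}[d]$ |

A gate is *exceptional* if it has more than two children and its connective is not permitted.

**Definition 1.** $\mathcal C_\mu[d]$ is the class of languages decided by uniform circuit families of polynomial size and depth $O(d(n))$ that have $O(1)$ exceptional gates on every path. $\#\mathcal C_\mu[d]$ is the class of functions counting the proof trees of such families.

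Exceptional gates make every class contain FO. Without them, the conjunction of all input bits would give trivial separations below logarithmic depth. From logarithmic depth on they make no difference (Lemma 6). By De Morgan's laws, $\mathrm{coSAC}[d]$ consists of the complements of the languages in $\mathrm{SAC}[d]$.

## 3 GPR at an Arbitrary Rate

**Definition 2.** A *rate* is a function $\beta(n)=p(n)/q(n)$ with $1<\beta(n)\le n$, where $p$ and $q$ are polynomially bounded, numerically definable positive integers. Its *depth* is $d_\beta(n)=\lceil\log n/\log\beta(n)\rceil$. We write $\bar z\prec\bar y$ for the numerical condition $\beta(n)\cdot\bar z<\bar y$.

Every polynomially bounded, numerically definable $d\ge1$ is $\Theta(d_\beta)$ for some rate. With $\ell=\lfloor\log n\rfloor$, take $\beta=2^{\lceil\ell/d\rceil}$ when $d\le\ell$, and $\beta=1+\ell/d$ otherwise.

A quantifier *guarded by* $\bar y$ has the form $(Q\bar z.\ \bar z\prec\bar y\land\xi)$, where $Q\in\{\exists,\forall\}$, $|\bar z|=|\bar y|$ and $\xi$ is numerical. It ranges over the tuples that satisfy its condition. The *bounded* variant $Q_{\mathrm b}$ ranges over the two largest such tuples, or over all of them if there are fewer.

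**Definition 3.** A sentence of $\mathrm{FO}(\mathrm{GPR}^\beta_\mu)$ has the form
$$[P_1(\bar x_1,\bar y_1)\equiv\theta_1]\cdots[P_r(\bar x_r,\bar y_r)\equiv\theta_r]\ \varphi .$$
The formulae $\theta_i$ and $\varphi$ are built from first-order literals and unnegated atoms $P_j(\dots)$, using $\land$, $\lor$, and ordinary or guarded quantifiers. Quantified variables are fresh, and $\varphi$ has no free variables. The body $\theta_i$ has its free variables among $\bar x_i,\bar y_i$ and mentions only $P_1,\dots,P_i$. Moreover:

1. every occurrence of $P_i$ in $\theta_i$ has the form $P_i(\bar x_i,\bar z)$, where $\bar z$ is bound by a quantifier guarded by $\bar y_i$;
2. every quantifier of $\theta_i$ with $P_i$ in its scope is guarded by $\bar y_i$, and is bounded unless $\mu$ permits it.

Since $\bar z\prec\bar y$ implies $\bar z<\bar y$, the predicates are well defined by recursion on $i$ and $\bar y_i$. We use the name of a logic also for the class of languages it defines.

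For $\beta=2$ these are the logics of [9], with three conventions made explicit. The guard is strict, so the recursion terminates. The condition $\xi$ is numerical, because it determines the wiring of a circuit. Recursion atoms occur positively, because negation exchanges $\exists$ and $\forall$ (but see Proposition 18). The definition of $\mathrm{GPR}_{\mathrm{semi}}$ printed in the arXiv version of [9] is our type dual, while the proofs there use our type semi. We cover both.

As in the normal form of [9], we keep a clock in the leading digits of the recursion argument. Put $\mathrm{next}(a)=\lfloor a/\beta\rfloor-1$.

**Lemma 4.**

1. *If $\bar a'=\mathrm{next}(\bar a)\ge0$, then $(\bar a',\bar v')\prec(\bar a,\bar v)$ for all tuples $\bar v,\bar v'$ of equal length.*
2. *For every $c$ there is an $m$ such that $\mathrm{next}$ can be applied $c\,d_\beta(n)$ times to $\max=n^m-1$ without producing a negative number.*

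*Proof.* With $M=n^{|\bar v|}$ we have $\beta(\bar a'M+\bar v')<\beta(\bar a'+1)M\le\bar aM$, which gives the first claim.

After $t$ applications the value is at least $(n^m-1)\beta^{-t}-2t$. For $t\le c\,d_\beta(n)$ we have $\beta^t\le(n\beta)^c\le n^{2c}$. Also $t$ is polynomially bounded, because $\beta\ge1+1/q$. A sufficiently large $m$ therefore works. ∎

**Example 5.** Read the first $N^2$ bits of a word, where $N=\lfloor\sqrt n\rfloor$, as the adjacency matrix of a directed graph. With $\bar y=(\bar a,v,v')$, define
$$P(\bar y)\equiv v=v'\ \lor\ \mathrm{Edge}(v,v')\ \lor\ (\exists\bar z.\ \bar z\prec\bar y\land\xi)(\exists\bar z'.\ \bar z'\prec\bar y\land\xi')\,\big(P(\bar z)\land P(\bar z')\big).$$
Here $\xi$ and $\xi'$ say that $\bar z=(\mathrm{next}(\bar a),v,v'')$ and $\bar z'=(\mathrm{next}(\bar a),v'',v')$ for a common $v''$.

The atom $P(\max,0,1)$ says that there is a path from 0 to 1 of length at most $2^{t(n)}$, where $t(n)$ is the number of clock steps available from $\max$. By Lemma 4 we can arrange $t(n)\ge d_\beta(n)$. We call the resulting language $\mathrm{Dist}_\beta$. It belongs to $\mathrm{FO}(\mathrm{GPR}^\beta_{\mathrm{semi}})$.

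**Lemma 6.** *If $d=\Omega(\log n)$, the families in Definition 1 can be chosen without exceptional gates.*

*Proof.* Let $M$ be a definable, polynomially bounded power of two that exceeds all gate names. For an exceptional gate $v$, introduce gates $(v,r)$, $1\le r<2M$, with the same connective as $v$. The only child of $v$ becomes $(v,1)$. For $r<M$, the children of $(v,r)$ are $(v,2r)$ and $(v,2r+1)$. The gate $(v,M+v')$ has the child $v'$ if $v'$ was a child of $v$, and no child otherwise. This construction is uniform, preserves the number of proof trees, and lengthens every path by $O(\log n)$. ∎

## 4 Logical Characterizations of Decision Classes

**Theorem 7.** *For every rate $\beta$ and every type $\mu$,*
$$\mathcal C_\mu[d_\beta]=\mathrm{FO}(\mathrm{GPR}^\beta_\mu).$$

*Proof.* **$\mathcal C_\mu[d_\beta]\subseteq\mathrm{FO}(\mathrm{GPR}^\beta_\mu)$.** Take a uniform family of depth at most $c\,d_\beta(n)$ with at most $e$ exceptional gates on each path. Choose the length of the clock by Lemma 4.

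Identify $\exists$ with $\lor$ and $\forall$ with $\land$. There are first-order formulae $\mathrm{Lit}(\bar v)$, $\mathrm{Ord}_Q(\bar v)$ and $\mathrm{Exc}_Q(\bar v)$ saying, respectively, that $\bar v$ is a true input, a non-exceptional $Q$-gate, or an exceptional $Q$-gate. Let $\hat Q$ be $Q$ if $\mu$ permits it, and $Q_{\mathrm b}$ otherwise. For $i=0,\dots,e$ define
$$
\begin{aligned}
P_i(\bar a,\bar v)\equiv{}&\langle\mathrm{Lit}(\bar v)\rangle\ \lor\ \bigvee_{Q}\big(\langle\mathrm{Exc}_Q(\bar v)\rangle\land\chi_{Q,i}\big)\\
&\lor\bigvee_{Q}\Big(\langle\mathrm{Ord}_Q(\bar v)\rangle\land\big(\hat Q\,\bar a'\bar v'.\ \bar a'\bar v'\prec\bar a\bar v\land\bar a'=\mathrm{next}(\bar a)\land E(\bar v,\bar v')\big)\,P_i(\bar a',\bar v')\Big).
\end{aligned}
$$
For $i=0$ the disjuncts containing $\chi_{Q,i}$ are omitted. For $i>0$ we put
$$
\begin{aligned}
\chi_{\exists,i}&=\exists\bar v'\,\big(\langle E(\bar v,\bar v')\rangle\land P_{i-1}(\max,\bar v')\big),\\
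\chi_{\forall,i}&=\forall\bar v'\,\big(\langle\neg E(\bar v,\bar v')\rangle\lor(\langle E(\bar v,\bar v')\rangle\land P_{i-1}(\max,\bar v'))\big).
\end{aligned}
$$
The tuple $\max$ is introduced by an existential quantifier with a unique witness. No ordinary quantifier in the body of $P_i$ has $P_i$ in its scope, so Definition 3 is satisfied. We claim:

$(\star)$ Suppose that every path from $\bar v$ has length at most $t$ and contains at most $i$ exceptional gates, and that $t$ clock steps are available from $\bar a$. Then $P_i(\bar a,\bar v)$ is the value of $\bar v$.

We use induction on $t$. Inputs are handled by $\mathrm{Lit}$. At a non-exceptional gate, Lemma 4 shows that the guarded quantifier ranges exactly over the children, paired with the next clock value. This also holds if the quantifier is bounded, since there are then at most two children. At an exceptional gate, paths from the children contain at most $i-1$ exceptional gates, so the induction hypothesis applies to $P_{i-1}(\max,\bar v')$. This proves $(\star)$.

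The language is therefore defined by these operators followed by $\exists\bar v\,(\langle\mathrm{output}(\bar v)\rangle\land P_e(\max,\bar v))$.

**$\mathrm{FO}(\mathrm{GPR}^\beta_\mu)\subseteq\mathcal C_\mu[d_\beta]$.** Given a sentence, form a circuit on the pairs $(\psi,\alpha)$, where $\psi$ is an occurrence of a subformula and $\alpha$ assigns values to all variables.

- A literal involving $S$ becomes an input literal, and a numerical literal becomes a constant.
- A connective or quantifier becomes the corresponding gate, with one child for each operand or for each tuple in its range.
- An atom $P_i(\bar s)$ becomes a unary gate. Its child is $\theta_i$, with $\bar x_i\bar y_i$ reassigned to $\alpha(\bar s)$.

The output is $\varphi$ with the zero assignment. All ranges are numerically definable, so the family is uniform and of polynomial size. Each pair computes the truth value of its subformula.

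A path visits the bodies $\theta_i$ in non-increasing order of $i$. Whenever it runs from the root of $\theta_i$ to an atom $P_i(\bar x_i,\bar z)$ and returns to that root, $\bar y_i$ is replaced by a number smaller than $\bar y_i/\beta$. If this happens $j$ times, then $\beta^{j-1}<n^{|\bar y_i|}$, so $j\le|\bar y_i|\,d_\beta(n)+1$. Hence the depth is $O(d_\beta)$.

By condition 2 of Definition 3, an exceptional gate comes from a quantifier in $\varphi$, or from a quantifier in some $\theta_i$ without $P_i$ in its scope. A path passes each such quantifier at most once. It thus contains $O(1)$ exceptional gates. ∎

Together with Lemma 6, the proof yields a normal form.

**Corollary 8.** *If $\beta$ is bounded or $\mu=\mathrm{full}$, one GPR-operator suffices.*

## 5 Logical Characterizations of Counting Classes

We extend the game as in [9]. At an atom $P_i(\bar s)$, play continues on $\theta_i$ with the new arguments. At a guarded quantifier, the appropriate player chooses a tuple from its range, and a player who has no choice available loses. The condition of the quantifier is not itself played. Every play is finite, and strategies may depend on the history of the play.

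**Definition 9.** $\#\mathrm{Win}\text{-}\mathrm{FO}(\mathrm{GPR}^\beta_\mu)$ is the class of functions that map $x$ to the number of winning strategies of the verifier on $\mathcal A_x$, for some sentence of $\mathrm{FO}(\mathrm{GPR}^\beta_\mu)$.

**Theorem 10.** *For every rate $\beta$ and every type $\mu$,*
$$\#\mathcal C_\mu[d_\beta]=\#\mathrm{Win}\text{-}\mathrm{FO}(\mathrm{GPR}^\beta_\mu).$$

*Proof.* We check that both translations of Theorem 7 preserve counts.

In the first translation, the tests $\mathrm{Lit}$, $\mathrm{Ord}_Q$ and $\mathrm{Exc}_Q$ are mutually exclusive, and each has $W\in\{0,1\}$. A guarded quantifier takes the sum or product over the children. In $\chi_{\exists,i}$ a non-child contributes the summand 0, and in $\chi_{\forall,i}$ it contributes the factor 1. In both, a child contributes $W(P_{i-1}(\max,\bar v'))$. The induction for $(\star)$ therefore shows that $W(P_i(\bar a,\bar v))$ is the number of proof trees of $\bar v$. The output gate is unique, so the sentence has the required count.

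In the second translation, the gates are the positions of the game and the edges are its moves. Strategies and proof trees satisfy the same recursion, so their numbers agree. ∎

**Corollary 11.** *For $i\ge1$ and $\beta=1+\lfloor\log n\rfloor^{1-i}$, the types bound, semi and full capture $\mathrm{NC}^i$, $\mathrm{SAC}^i$ and $\mathrm{AC}^i$. Counting winning strategies captures $\#\mathrm{NC}^i$, $\#\mathrm{SAC}^i$ and $\#\mathrm{AC}^i$. In each case one operator suffices.*

The case $i=1$ recovers the main theorems of [9].

## 6 Separations below Logarithmic Depth

The following bound does not assume uniformity. The inputs are adjacency matrices of directed graphs on $\{0,\dots,N-1\}$.

**Theorem 12.** *For all integers $\Delta,c\ge1$ there is a $k$ such that no family $(C_N)$, defined for infinitely many $N$, has both of the following properties.*

1. *$C_N$ has depth at most $\Delta$, size $2^{N^{o(1)}}$, and at most $N^c$ gates of type $\lor$.*
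2. *$C_N$ accepts every graph without a path from 0 to 1, and rejects every graph with such a path of length at most $k$.*

Suppose that such a family exists for the value of $k$ given by
$$h=\Delta+1,\qquad s=2hc+1,\qquad u_i=s^i,\qquad k=u_1u_2\cdots u_h .$$
These numbers are constants. Asymptotic notation below refers to a parameter $w\to\infty$.

**The hard formula.** We use a variant of the skewed Sipser formulae of [7]. A *node* of level 0 is a variable. A node $v$ of level $i\ge1$ is a disjunction of $w$ *blocks* $(v,1),\dots,(v,w)$. Each block is a conjunction of $u_i$ nodes of level $i-1$. Let $F$ be the read-once formula whose root has level $h$, and let $V_i$ be its set of nodes of level $i$.

Interpret variables as edges, conjunction as series composition, and disjunction as parallel composition. This gives a graph with at most $kw^h+1$ vertices in which every path from source to sink has length $k$. It has no multiple edges, since $u_1\ge2$. The true variables contain such a path exactly when $F$ is true.

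Choose $w$ maximal with $kw^h+1\le N$. Restricting $C_N$ to subgraphs of this graph gives a circuit $C$ for $\neg F$. It has depth at most $\Delta$, size $2^{w^{o(1)}}$, and $O(w^{hc})$ gates of type $\lor$.

**Planted inputs.** For each node $v$ of level $i\ge1$, choose a *pointer* $j_v\in\{1,\dots,w\}$ and *seeds* $D_{v,1},\dots,D_{v,w}\in\{0,1\}^{u_i}$, all uniformly and independently. Define $\rho_i\colon\{0,1\}^{V_i}\to\{0,1\}^{V_{i-1}}$ by letting $\rho_i(z)$ assign to the nodes of block $(v,b)$ the string
$$
\begin{cases}
1^{u_i}&\text{if }z_v=1\text{ and }b=j_v,\\
0^{u_i}&\text{otherwise, if }D_{v,b}=1^{u_i},\\
D_{v,b}&\text{in all remaining cases.}
\end{cases}
$$
If the nodes of level $i-1$ have the values $\rho_i(z)$, then those of level $i$ evaluate to $z$. For fixed seeds and pointers, each bit of $\rho_i(z)$ is a constant or a copy of one bit of $z$.

The *planted* nodes $U_i\subseteq V_i$ are defined downwards. The set $U_h$ contains the root. For $A\subseteq U_i$, let $A^\downarrow$ be the set of nodes in the blocks $(v,j_v)$ with $v\in A$, and put $U_{i-1}=U_i^\downarrow$. Thus $|U_0|=k$ and $|U_{h-1}|=u_h$.

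Put $z^h=0$ and $z^{i-1}=\rho_i(z^i)$. For $A\subseteq U_i$ with characteristic vector $\mathbf 1_A$, define the input
$$x_i(A)=(\rho_1\circ\dots\circ\rho_i)(z^i\lor\mathbf 1_A).$$

Let $\mathcal E$ be the event that $D_{v,j_v}$ is all zero for every planted $v$ of positive level. Given the pointers, it constrains at most $2k$ seed bits, so $\Pr[\mathcal E]\ge2^{-2k}$. Under $\mathcal E$, every $z^i$ vanishes on $U_i$, and $\rho_i(z^i\lor\mathbf 1_A)=z^{i-1}\lor\mathbf 1_{A^\downarrow}$. Consequently
$$x_i(A)=x_{i-1}(A^\downarrow).\tag{1}$$
In particular, $x^*=x_i(U_i)$ does not depend on $i$. Under $\mathcal E$ we also have
$$F(x^*)=1,\qquad F(x_{h-1}(A))=0\quad\text{for every }A\subsetneq U_{h-1}.\tag{2}$$

**Chains.** We need the following consequence of the switching lemma, in the spirit of [5]. It is proved in the appendix.

**Lemma 13.** *Let $f$ be a function of a sequence of seeds of constant length. Suppose its value consists of $w^{o(1)}$ bits, each computed by a circuit of constant depth and size $2^{w^{o(1)}}$. Call a position* sensitive *at $D$ if changing only the seed in that position can change $f(D)$. For uniformly random $D$, more than $\sqrt w$ positions are sensitive with probability $w^{-\omega(1)}$. This bound depends only on the stated parameters.*

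Order the children of each $\lor$-gate $g$ of $C$. Let $\mathrm{first}_g(x)$ be the index of the first child that is true on $x$, or 0 if there is none.

Fix a level $i\ge1$, and write $D$ for the array of its seeds. Let $x_i(A;D')$ be the input obtained in place of $x_i(A)$ when $D$ is replaced by $D'$. A *chain* for $(g,i)$ is a sequence $A_0\subseteq\dots\subseteq A_s\subseteq U_i$ such that the following holds for every $t<s$:

$(B_t)$ Some $D'$ that differs from $D$ only in the positions $(v,j_v)$, $v\in A_{t+1}\setminus A_t$, satisfies
$$\mathrm{first}_g(x_i(A_t;D'))\ne\mathrm{first}_g(x_i(A_t;D)).$$

**Lemma 14.** *The probability that $z^i$ vanishes on $U_i$ and $(g,i)$ has a chain is $O(w^{-s/2})$, uniformly in $g$.*

*Proof.* Condition on all choices at the other levels, and on the pointers of the unplanted nodes of level $i$. This fixes $U_i$, $z^i$ and $\rho_1,\dots,\rho_{i-1}$. Assume that $z^i$ vanishes on $U_i$. The remaining randomness consists of $D$ and the pointers $j_v$ with $v\in U_i$.

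The function $f_A(D)=\mathrm{first}_g(x_i(A;D))$ depends on only those remaining pointers $j_v$ for which $v\in A$. As $A$ and these pointers vary, we obtain polynomially many functions.

Each of them satisfies the hypothesis of Lemma 13. Indeed, every bit of $x_i(A;D)$ depends on at most one seed of $D$. The index $\mathrm{first}_g$ has $w^{o(1)}$ binary digits. Each digit is a disjunction of conditions of the form "this child is true and all earlier children are false".

Call $D$ *calm* if each of these functions has at most $\sqrt w$ sensitive positions at every array that differs from $D$ in at most $k$ seeds. These arrays are obtained by adding one of polynomially many fixed vectors to $D$ modulo 2, and each such translate is uniform. By Lemma 13 and a union bound, $D$ fails to be calm with probability $w^{-\omega(1)}$.

Fix a calm $D$ and one of the constantly many sequences $A_0\subseteq\dots\subseteq A_s$. Condition on the pointers of $A_t$, which fixes $f_{A_t}$. The pointers of $K=A_{t+1}\setminus A_t$ remain independent and uniform.

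An array $D'$ as in $(B_t)$ is specified by strings $e_v\in\{0,1\}^{u_i}$, $v\in K$, to be added to the seeds $D_{v,j_v}$. There are constantly many choices of these strings. For one fixed choice, perform the additions one after another. Just before the addition for $v$, the current array differs from $D$ in at most $k$ seeds and does not depend on $j_v$. So this addition changes $f_{A_t}$ with probability at most $\sqrt w/w$. Summing over $v$ and over the choices of strings shows that $(B_t)$ has conditional probability $O(w^{-1/2})$.

Finally, $(B_t)$ is determined by the pointers of $A_{t+1}$. The $s$ conditional bounds therefore multiply to $O(w^{-s/2})$. ∎

By a union bound, the probability that $\mathcal E$ holds and some pair $(g,i)$ has a chain is $O(w^{hc-s/2})=o(1)$. Since $\Pr[\mathcal E]$ is a positive constant, for large $w$ we can **fix an outcome in which $\mathcal E$ holds and there is no chain**.

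The *rank* of a gate or input is the largest number of $\lor$-gates on a path starting at it. The next lemma says that whatever is false on $x^*$ can be made false by adding only a few planted nodes.

**Lemma 15.** *Let $0\le i\le\Delta$, and let $g$ have rank at most $i$ and satisfy $g(x^*)=0$. For every $A\subseteq U_i$ there is an $R\subseteq U_i$ with $|R|<u_{i+1}$ and $g(x_i(A\cup R))=0$.*

*Proof.* We use induction on $i$ and, for fixed $i$, on the depth of $g$.

If $g$ is a constant or a literal of an unplanted variable, take $R=\emptyset$. If it is a literal of a planted variable, let $R$ consist of the ancestor of that variable in $U_i$. By (1), $g$ has the same value on $x_i(A\cup R)$ as on $x^*$ in both cases.

If $g$ is an $\land$-gate, some child is false on $x^*$, and the set $R$ for that child works.

Let $g$ be an $\lor$-gate, so that $i\ge1$. Start with $A_0=A$. As long as $g(x_i(A_t))=1$, construct $A_{t+1}$ as follows.

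Let $g'$ be the first child of $g$ that is true on $x_i(A_t)$. It has rank at most $i-1$, and it is false on $x^*$ because $g$ is. By induction there is an $R'\subseteq U_{i-1}$ with
$$|R'|<u_i\qquad\text{and}\qquad g'\big(x_{i-1}(A_t^\downarrow\cup R')\big)=0.$$
We may assume that $R'$ is disjoint from $A_t^\downarrow$. Let $K\subseteq U_i\setminus A_t$ be the set of nodes whose planted blocks meet $R'$, and put $A_{t+1}=A_t\cup K$.

The seeds of these blocks are all zero. Obtain $D'$ by setting the bits corresponding to $R'$ to 1. Because $|R'|<u_i$, none of these seeds becomes $1^{u_i}$. Hence
$$x_i(A_t;D')=x_{i-1}(A_t^\downarrow\cup R').$$
The child $g'$ is false on this input, so $\mathrm{first}_g$ has changed and $(B_t)$ holds.

There is no chain, so the process stops at some $t<s$, with $g(x_i(A_t))=0$. Each step added fewer than $u_i$ nodes. Thus $R=A_t\setminus A$ satisfies $|R|<su_i=u_{i+1}$. ∎

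*Proof of Theorem 12.* The output of $C$ has rank at most $\Delta=h-1$, and it is false on $x^*$ by (2). Lemma 15 with $A=\emptyset$ gives an $R\subseteq U_{h-1}$ such that $|R|<u_h$ and $C(x_{h-1}(R))=0$. Then $R$ is a proper subset of $U_{h-1}$, so $F(x_{h-1}(R))=0$ by (2). This contradicts $C=\neg F$. ∎

We now return to the logics.

**Theorem 16.** *Let $\beta$ and $\gamma$ be rates such that $d_\beta(n)$ and $\gamma(n)$ both tend to infinity along some infinite set of lengths. Then*
$$\mathrm{FO}(\mathrm{GPR}^\beta_{\mathrm{dual}})\not\subseteq\mathrm{FO}(\mathrm{GPR}^\gamma_{\mathrm{semi}})\qquad\text{and}\qquad\mathrm{FO}(\mathrm{GPR}^\beta_{\mathrm{semi}})\not\subseteq\mathrm{FO}(\mathrm{GPR}^\gamma_{\mathrm{dual}}).$$
*If this hypothesis holds with $\gamma=\beta$, in particular if $\beta(n)\to\infty$ and $\beta(n)=n^{o(1)}$, then*
$$\mathrm{FO}(\mathrm{GPR}^\beta_{\mathrm{bound}})\subsetneq\mathrm{FO}(\mathrm{GPR}^\beta_{\mathrm{semi}})\subsetneq\mathrm{FO}(\mathrm{GPR}^\beta_{\mathrm{full}}).$$
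*All these statements also hold for the corresponding counting classes.*

*Proof.* By Example 5 and Theorem 7, the complement of $\mathrm{Dist}_\beta$ is in $\mathrm{coSAC}[d_\beta]$. Suppose it is also in $\mathrm{SAC}[d_\gamma]$. Then, for some constant $a$, it has circuits of size at most $n^a$ and depth at most $a\,d_\gamma(n)$, with at most $a$ exceptional gates on each path. Along the given lengths, $d_\gamma(n)=o(\log n)$.

Call the inputs and the exceptional gates *stops*. Unfold every other gate until stops are reached. All conjunctions passed have at most two children. The gate is therefore a disjunction of conjunctions, each containing at most $2^{a\,d_\gamma(n)}=n^{o(1)}$ stops below it. There are at most $2^{n^{o(1)}}$ such conjunctions.

Replace every gate that is not a stop by this normal form. The new circuit has depth at most $3a+2$, size $2^{n^{o(1)}}$, and at most $n^a$ gates of type $\lor$. Put $N=\lfloor\sqrt n\rfloor$ and fix the unused input bits. The distance bound in $\mathrm{Dist}_\beta$ is at least $2^{d_\beta(n)}$, which eventually exceeds every constant along the given lengths. This contradicts Theorem 12 with $\Delta=3a+2$ and $c=3a$.

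We have proved the first non-inclusion, and complementation gives the second. Now take $\gamma=\beta$. The bounded class is contained in both the semi and the dual class, and both are contained in the full class. The semi and dual classes are incomparable, so all these inclusions are strict.

Finally, $\mathcal C_\mu[d]$ consists exactly of the sets $\{x:f(x)>0\}$ with $f\in\#\mathcal C_\mu[d]$. An inclusion between counting classes would thus imply the inclusion between the decision classes. Theorem 10 completes the proof. ∎

For closure under complement, this determines the threshold exactly.

**Theorem 17.** *Let $d_\beta(n)\to\infty$. Then $\mathrm{FO}(\mathrm{GPR}^\beta_{\mathrm{semi}})$ is closed under complement if and only if $\beta$ is bounded.*

*Proof.* If $\beta$ is unbounded, apply Theorem 16 with $\gamma=\beta$ along lengths on which $\beta(n)\to\infty$. If $\beta$ is bounded, then $d_\beta=\Omega(\log n)$ and the inductive counting of [6] applies. The appendix gives that construction in our uniform setting. ∎

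The gap between the semi-unbounded and the full logic does not depend on our ban on negation.

**Proposition 18.** *Let $\beta(n)\to\infty$ and $\beta(n)=n^{o(1)}$. Extend $\mathrm{FO}(\mathrm{GPR}^\beta_{\mathrm{semi}})$ by allowing negated atoms $P_j$ in $\varphi$ and in all bodies $\theta_i$ with $i>j$. The resulting class is still strictly contained in $\mathrm{FO}(\mathrm{GPR}^\beta_{\mathrm{full}})$.*

The proof is in the appendix.

## 7 Conclusion

Guarded predicative recursion captures the Boolean and arithmetic circuit classes of every definable polynomially bounded depth, with the rate of the guard as the only depth parameter. For all nonconstant depths $o(\log n)$, the three kinds of fan-in give provably different logics. The halving guard of [9] lies exactly at the point where the semi-unbounded logic becomes closed under complement.

We do not separate $\mathrm{NC}^1$, $\mathrm{SAC}^1$ and $\mathrm{AC}^1$. By Theorem 17, an argument through complementation cannot do so. The questions about $\#\mathrm{NC}^1$ raised in [9] also remain open. Two further problems may be more accessible. Does the bound of [7] hold in full strength when only $\lor$-gates are counted? Is $\mathrm{SAC}[d]\subsetneq\mathrm{SAC}[d']$ whenever $d=o(d')$ and $d'=O(\log n)$?

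## Appendix

*Proof of Lemma 13.* We use Håstad's switching lemma [11] in the form stated in [15, Chapter 4]. Let a random restriction leave each variable free independently with probability $\delta\le1/5$, and fix it uniformly otherwise. Then a DNF or CNF of width at most $t$ has, after restriction, decision tree depth at least $t'$ with probability at most $(5\delta t)^{t'}$.

First let $\psi$ be a Boolean function computed by a circuit of constant depth $\Delta'$ and size $Z=2^{w^{o(1)}}$. Put $t=\lceil\log Z+\log^2w\rceil=w^{o(1)}$. Apply $\Delta'$ successive restrictions with $\delta=1/(10t)$.

A gate whose children have decision tree depth less than $t$ is a DNF or CNF of width at most $t$. After the next restriction, it also has decision tree depth less than $t$, except with probability $2^{-t}$. So under a restriction with parameter $p=(10t)^{-\Delta'}=w^{-o(1)}$, the function $\psi$ has decision tree depth at least $t$ with probability at most $Z2^{-t}=w^{-\omega(1)}$.

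Generate this restriction by choosing a uniform input $r$ and then freeing each coordinate with probability $p$. Let $u$ be the seed length, and suppose that $\psi$ has at least $2^{-u}w^{1/3}$ sensitive bits at $r$. The expected number of these that are freed is at least $w^{1/3-o(1)}$. By Chebyshev's inequality, for large $w$ at least $t$ of them are freed with probability at least $1/2$. In that case the restricted function has decision tree depth at least $t$. Hence a uniform $r$ has that many sensitive bits with probability $w^{-\omega(1)}$.

Now let $f'$ be one output bit of $f$, and fix a nonzero $e\in\{0,1\}^u$. Generate the uniform array as $D_b=D^0_b\oplus r_be$, with $D^0$ and the bits $r_b$ uniform and independent. For fixed $D^0$, the function $\psi(r)=f'(D)$ has a circuit of the same size and depth as $f'$. Its sensitive bits are exactly the positions at which adding $e$ changes $f'(D)$.

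Take a union bound over $e$ and over the output bits. Except with probability $w^{-\omega(1)}$, the function $f$ has at most $w^{1/3+o(1)}\le\sqrt w$ sensitive positions. ∎

The two remaining proofs use a numerically definable integer $d'=\Theta(d_\beta)$. With $\ell=\lfloor\log n\rfloor$, we can take $\lfloor\ell/\lfloor\log\beta\rfloor\rfloor$ when $\beta\ge2$, and $\ell\lceil1/(\beta-1)\rceil$ otherwise.

*Completion of the proof of Theorem 17 (following [6]).* Let $\beta$ be bounded. By Lemma 6, a language in $\mathrm{SAC}[d_\beta]$ has circuits without exceptional gates. Let $M$ be the number of tuples available as names, regarding unused names as constant inputs 0. Let $T=O(d')$ be a definable number that exceeds the depth.

Put $v_0(g)=0$. Let $v_{t+1}(g)$ be the value of $g$ if $g$ is an input, and otherwise the connective of $g$ applied to the values $v_t$ of its children. These values have semi-unbounded circuits of depth $O(T)$, and $v_T(\mathrm{output})$ is the value of the circuit. Let $c_t$ be the number of $g$ with $v_t(g)=1$.

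The threshold function $\mathrm{Th}_c$, which says that at least $c$ arguments are true, has uniform monotone semi-unbounded circuits of depth $O(\log M)$. To obtain them, split the arguments into halves and take a disjunction over the ways of splitting $c$. For a set $A$ of names put
$$Z(t,c,A)=\mathrm{Th}_c\big(v_t(g):g\notin A\big).$$
If $c=c_t$, this holds exactly when $v_t$ vanishes on $A$. Define $\mathrm{No}(t+1,c,g)$ as

- the negation of $g$, if $g$ is an input;
- $Z(t,c,\mathrm{children}(g))$, if $g$ is an $\lor$-gate;
- the disjunction of $Z(t,c,\{g'\})$ over the children $g'$, if $g$ is an $\land$-gate.

For $c=c_t$ this equals $\neg v_{t+1}(g)$. Consequently, for $c=c_t$, the condition
$$\mathrm{Step}(t,c,c')=\mathrm{Th}_{c'}\big(v_{t+1}(g):g\big)\land\mathrm{Th}_{M-c'}\big(\mathrm{No}(t+1,c,g):g\big)$$
holds exactly when $c'=c_{t+1}$.

The circuit therefore rejects if and only if $\mathrm{Step}$-edges lead from $(0,0)$ to a pair $(T-1,c)$ satisfying $\mathrm{No}(T,c,\mathrm{output})$. This is reachability in a graph of polynomial size, which repeated squaring decides in additional semi-unbounded depth $O(\log n)$. All gates are indexed by tuples of numbers and have numerically definable wiring. The total depth is $O(d_\beta+\log n)=O(d_\beta)$. ∎

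*Proof of Proposition 18.* Translate a sentence as in Theorem 7, using a negation gate for each negated atom. Every path contains $O(1)$ negation gates. Pushing them to the inputs shows that the language is in $\mathrm{AC}[d_\beta]$.

Alternatively, treat the negation gates as additional stops and unfold as in Theorem 16. This gives circuits of constant depth and size $2^{2^{O(d_\beta)}\log n}$.

Let $b$ be the largest power of two not exceeding $\max(2,\log n)$, and put $m=\min(n,b^{d'})$. The parity of the first $m$ input bits is in $\mathrm{AC}[d_\beta]$. To see this, use a $b$-ary tree of depth at most $d'$, in which each node computes a parity and its negation by DNFs with at most $2^b$ terms. The wiring is numerically definable.

Since $d_\beta\to\infty$ and $d_\beta=o(\log n)$, we have $\log m=\omega(d_\beta+\log\log n)$. The constant-depth circuits obtained above thus have size $2^{m^{o(1)}}$. By Håstad's theorem [11], constant-depth circuits for the parity of $m$ bits need size $2^{m^{\Omega(1)}}$. So this language is not definable in the extended logic. ∎
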